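\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the hypergraph Moore bound by merging matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hypergraph Moore bound says that a $k$-uniform hypergraph with $n$ vertices and $m \gtrsim n(\frac nr)^{k/2-1}$ hyperedges contains an \emph{even cover} (a nonempty set of hyperedges covering each vertex an even number of times) of size $O(r\log n)$. It was conjectured by Feige~\cite{Fei08} and proved up to one factor of $\log n$ in $m$ by Hsieh, Kothari and Mohanty~\cite{HKM23}. That factor was recently removed by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26} and by Schmidhuber and Hastings~\cite{SH26}. All three proofs are short for even $k$. For odd $k$, they decompose the hypergraph according to its codegrees and then estimate how often the edges of a \emph{Kikuchi} graph collide.

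We give a short, self-contained proof for all $k$, with no logarithmic loss, that needs neither step. The new idea is to \emph{merge matchings} in pairs: two matchings either combine with little loss, or their overlap itself supplies the edges we are looking for. This replaces the regularity decomposition, the case analysis on intersection sizes and the collision estimates by a one-paragraph induction. The proof is completed by the ball growing argument of~\cite{BKNPW26}. For the bound of~\cite{HKM23}, even the linear algebra in that argument can be replaced by a direct count.
\end{abstract}

\section{Introduction}

How many edges force a short cycle? In a graph of minimum degree $d>2$, the balls around a vertex grow by a factor of $d-1$ per step until a cycle closes, so there is a cycle of length at most $2\log_{d-1}n+2$. This is the \emph{Moore bound}. Alon, Hoory and Linial~\cite{AHL02} showed that it remains true when $d$ is only the average degree.

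\medskip
\noindent\textbf{Even covers and their applications.}
In a hypergraph, the role of a cycle is played by an \emph{even cover}: a nonempty set of hyperedges whose indicator vectors sum to zero over $\F_2$. If these vectors are the columns of a parity check matrix, then the size of the smallest even cover is the distance of the code. This was one motivation of Naor and Verstra\"ete~\cite{NV08}, who showed that $O(n^{k/2}\log n)$ hyperedges of size $k$ force an even cover of size $O(\log n)$. Small even covers are also the building blocks of the unsatisfiability witnesses of Feige, Kim and Ofek~\cite{FKO06} for random 3SAT.

\medskip
\noindent\textbf{Hypergraph Moore bound.}
Feige proposed the following trade-off for the whole range of densities between $n$ and $n^{k/2}$.\footnote{Hypergraphs have no repeated hyperedges, and $k\ge2$ throughout: a $1$-uniform hypergraph has no even cover. The notation $f\gtrsim g$ means $f\ge Cg$ for a large enough constant $C$, which may depend on $k$.}

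\begin{conjecture}[Feige~\cite{Fei08}]\label{conj:feige}
For fixed $k$ and all $1\le r\le n$, a $k$-uniform hypergraph with $n$ vertices and $m\gtrsim n(\frac nr)^{k/2-1}$ hyperedges contains an even cover of size $O(r\log n)$.
\end{conjecture}

Guruswami, Kothari and Manohar~\cite{GKM22} proved this up to a polylogarithmic factor in $m$, using the Kikuchi matrices of Wein, El Alaoui and Moore~\cite{WAM19}. The main theorem of Hsieh, Kothari and Mohanty~\cite{HKM23} reduces the loss to a single factor of $\log n$. Together with Munh\'a Correia and Sudakov, they later found a combinatorial proof, which also improves the loss for odd $k$~\cite{HKMMS24}. In 2026 the conjecture was proved in full, by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang~\cite{BKNPW26} via ball growing and the polynomial method, and independently by Schmidhuber and Hastings~\cite{SH26} via a spectral argument.

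The odd case is the long part of these proofs. In~\cite{HKM23}, the hypergraph is split into $k$ pieces according to the sizes of its heavily shared subsets. Pieces with large shared subsets are reduced to the even case. For the others, one deletes colliding edges from a Kikuchi graph and uses codegree bounds to show that most edges survive. The proof in~\cite{BKNPW26} imports all of these steps and then sparsifies the graph further. The proof in~\cite{SH26} packs the hypergraph with bundles satisfying codegree conditions, and down-weights colliding edges using a second moment estimate.

\subsection{Our results}

We give a proof in which codegrees never appear.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $1\le r\le n$. Every $k$-uniform hypergraph with $n$ vertices and $m\ge 260\,n(\frac nr)^{k/2-1}$ hyperedges contains an even cover of size $O\big((r+k)\log\frac{en}{r}\big)$, where the implied constant is absolute.
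\end{theorem}

For fixed $k$ the size is $O(r\log n)$, so Theorem~\ref{thm:main} contains Conjecture~\ref{conj:feige}, and hence the hypergraph Moore bound of~\cite{HKM23}. The statement is not new: \cite{SH26} obtain absolute constants even with $r$ in place of $r+k$. Our contribution is the proof, which uses no outside results.

\paragraph{Key ideas.}
Fix a vertex $u$ of a hypergraph of odd arity. Each hyperedge through $u$ has even size once $u$ is removed, so it defines a matching in a Kikuchi graph. Earlier proofs regularize the hypergraph so that these matchings rarely collide. We use the collisions instead. If two matchings meet at a vertex, then following one and then the other cancels $u$, and gives a step labeled by two hyperedges. Such steps are exactly what ball growing needs. If two matchings rarely meet, we merge them into one of nearly twice the size and repeat.

The other ingredients come from earlier work. Pairing hyperedges through a common vertex is the standard Cauchy--Schwarz trick, and working with two copies of the vertex set follows the colored Kikuchi graph of~\cite{GKM22}. Lemma~\ref{lem:growth} and its proof are a streamlined form of the ball growing and polynomial argument of~\cite{BKNPW26}. The dimension count in that argument is related to the density bound for one-inclusion graphs~\cite{HLW94}, and a similar count appears in~\cite{Pab26}.

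\paragraph{Organization.}
Section~\ref{sec:even} proves the ball growing lemma and the even case, and closes with an overview of the odd case. Section~\ref{sec:odd} proves the odd case.

\section{Warm-up: ball growing and the even arity case}\label{sec:even}

We identify subsets of $[n]$ with vectors in $\F_2^n$ and write $\oplus$ for their sum. It is convenient to prove the theorem in the following form.

\begin{theorem}\label{thm:level}
Let $2\le k\le\ell\le n/3$ be integers and let $\eps=\sqrt{\ell/(2n)}$. Every $k$-uniform hypergraph $\cH$ on $[n]$ with $m\ge130\,kn\eps^{2-k}$ hyperedges contains an even cover of size at most $8\ell\log_2\frac{en}{\ell}+4$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} by Theorem~\ref{thm:level}]
Let $\ell=\max\{k,\lceil 8r\rceil\}$. If $\ell>n/3$, take any $n+1$ hyperedges. They are linearly dependent, so they contain an even cover of size at most $n+1\le3\ell$. Otherwise, $\eps^2\ge4r/n$ and $k2^{2-k}\le2$ give $130\,kn\eps^{2-k}\le260\,n(\frac nr)^{k/2-1}\le m$, and Theorem~\ref{thm:level} applies.
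\end{proof}

From now on $k,\ell,\eps$ and $\cH$ are as in Theorem~\ref{thm:level}. We set
\[
V=\binom{[n]}{\ell},\qquad \Omega=V\times V,\qquad L=\lfloor\log_2|\Omega|\rfloor+1 .
\]
Since $|V|\le(en/\ell)^\ell$, it suffices to find an even cover of size at most $4L$. The \emph{density} of a map defined on a subset of $V$ (or of $\Omega$) is the fraction of $V$ (or of $\Omega$) on which it is defined.

\subsection{The case of even arity}

\begin{definition}[Moves]
For $(S,T)\in\Omega$, let $\sigma(S,T)=S\oplus T$. Given $W\subseteq\cH$, a \emph{$W$-move} is an injective map $\pi$ from a subset of $\Omega$ into $\Omega$ such that, for each $\omega$ in its domain, $\sigma(\omega)\oplus\sigma(\pi(\omega))$ is either a hyperedge of $W$ or the sum of two distinct hyperedges of $W$.
\end{definition}

The second copy of $V$ and the sums of two hyperedges are needed only for odd $k$. Both parities rest on the following lemma.

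\begin{lemma}[Ball growing]\label{lem:growth}
Let $W_1,\dots,W_t\subseteq\cH$ be pairwise disjoint, and let $\pi_i$ be a $W_i$-move for each $i$. If the densities of $\pi_1,\dots,\pi_t$ sum to at least $16\ell$, then $\cH$ contains an even cover of size at most $4L$.
\end{lemma}

We build moves from the matchings that make up the Kikuchi graph.

\begin{observation}[Kikuchi matchings]\label{obs:kikuchi}
Let $E\subseteq[n]$ have even size $2h\le k$. The map $f_E(S)=S\oplus E$ is an involution of $\{S\in V:|S\cap E|=h\}$, and its density is at least $\eps^{|E|}$.
\end{observation}

\begin{proof}
The map preserves $|S|$ and $|S\cap E|$, and it is its own inverse. As $2h\le\ell\le n/3$, its density is
\[
\binom{2h}{h}\frac{\prod_{i=0}^{h-1}(\ell-i)(n-\ell-i)}{n(n-1)\cdots(n-2h+1)}
\ \ge\ 2^h\,\frac{(\ell/2)^h(n/2)^h}{n^{2h}}=\eps^{2h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level} for even $k$ by Lemma~\ref{lem:growth}]
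For each $C\in\cH$, the map $(S,T)\mapsto(f_C(S),T)$ is a $\{C\}$-move of density at least $\eps^k$. These densities sum to at least $m\eps^k\ge130\,kn\eps^2\ge16\ell$.
\end{proof}

\subsection{Growing a ball}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
For each $i$ and each $\omega$ in the domain of $\pi_i$, join $\omega$ to $\pi_i(\omega)$ by an edge of color $i$. This gives a loopless multigraph on $\Omega$ with at least $16\ell|\Omega|$ edges. Repeatedly remove vertices of degree less than $16\ell$. This cannot remove every edge, so a nonempty set $\Omega'$ survives. Since $\pi_i$ is injective, a vertex meets at most two edges of color $i$. Hence every vertex of $\Omega'$ meets at least $8\ell$ colors inside $\Omega'$. Let $X=\sigma(\Omega')$, a family of fewer than $2^L$ sets, each of size at most $2\ell$.

Suppose that $\cH$ has no even cover of size at most $4L$. Fix $R_0\in X$. For $x\in\F_2^{\cH}$, write $|x|$ for its Hamming weight, and define
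\[
R(x)=R_0\oplus\bigoplus_{C:\,x_C=1}C,\qquad\quad P_j=\{x\in\F_2^{\cH}:\ |x|\le2j,\ R(x)\in X\}.
\]
If $x\ne y$ and $R(x)=R(y)$, then the support of $x+y$ is an even cover. Thus $R$ is injective on $P_L$, and $|P_L|\le|X|<2^L$. As $|P_0|=1$, we get a contradiction once we show that $|P_{j+1}|\ge2|P_j|$ for all $j<L$.

Let $P=P_{j+1}$. For each $i$, put two points of $P$ in the same \emph{$i$-class} if they agree on all coordinates outside $W_i$, and let $c_i$ be the number of $i$-classes. The doubling follows from
\begin{equation}\label{eq:sandwich}
4\ell\,|P_j|\ \le\ \sum_{i=1}^t\big(|P|-c_i\big)\ \le\ 2\ell\,|P| .
\end{equation}

\emph{Lower bound.} Let $x\in P_j$, and choose $\omega\in\Omega'$ with $\sigma(\omega)=R(x)$. An edge of color $i$ from $\omega$ into $\Omega'$ shows that flipping one or two suitable coordinates of $x$ in $W_i$ gives another point of $P$. So there are at least $8\ell$ indices $i$ for which $x$ is not alone in its $i$-class. Finally, $|P|-c_i$ is at least half the number of points that are not alone in their $i$-class.

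\emph{Upper bound.} Each coordinate $R(x)_v$ is an affine function of $x$. For $y\in P$, the polynomial $p_y(x)=\prod_{v\in R(y)}R(x)_v$ therefore has degree at most $2\ell$, and it equals $1$ exactly when $R(y)\subseteq R(x)$. Order $P$ by increasing $|R(x)|$. Since $R$ is injective on $P$, the matrix $(p_y(x))_{y,x\in P}$ is triangular with ones on the diagonal. So monomials of degree at most $2\ell$ span the space of functions $P\to\F_2$, and we can choose $|P|$ of them that form a basis.

A monomial with no variable from $W_i$ is constant on $i$-classes, so the basis contains at most $c_i$ such monomials. Hence at least $|P|-c_i$ basis monomials have a variable from $W_i$. The sets $W_i$ are disjoint, so each monomial is counted for at most $2\ell$ indices $i$. Summing over $i$ proves~\eqref{eq:sandwich}.
\end{proof}

\begin{remark}[The bound of~\cite{HKM23} needs no polynomials]
An $i$-class contains at most one point that vanishes on $W_i$. So $|P|-c_i$ is at most the number of points of $P$ whose support meets $W_i$, and $\sum_i(|P|-c_i)\le\sum_{x\in P}|x|\le2L|P|$. Using this as the upper bound proves Lemma~\ref{lem:growth} with $16L$ in place of $16\ell$, which costs a factor $L/\ell=O(\log n)$ in $m$. A similar shortcut is noted in~\cite{SH26} for their spectral argument.
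\end{remark}

\subsection{Overview of the odd arity case}

For even $k$, each hyperedge paid for a move of density about $\eps^k$. For odd $k$, we look for sets $W$ of hyperedges that pay at the same rate, namely about $\eps^k|W|$.

At the density of Theorem~\ref{thm:level}, some vertex $u$ lies in at least $2D$ hyperedges, where $D\approx\eps^{2-k}$. Each of them gives a matching $f_{C\setminus\{u\}}$ of density about $\eps^{k-1}$. Suppose we can merge $D$ of these into one matching of density about $D\eps^{k-1}\approx\eps$, and do the same with the other $D$. Applying the two merged matchings to the two coordinates of $\Omega$ cancels $u$. The resulting move has density about $\eps^2\approx\eps^kD$, as required.

We merge along a binary tree. The overlap of two matchings is itself a move, so either we finish early or each level of the tree loses only about $\eps^k$ per hyperedge. Each hyperedge starts with $\eps^{k-1}$, so we can afford about $1/\eps$ levels, and there are only $\log_2D=O(k\log\frac1\eps)$.

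\section{The odd arity case}\label{sec:odd}

Let $k\ge3$ be odd and set $\lambda=\eps^k/(4k)$. Call a nonempty set $W\subseteq\cH$ \emph{good} if there is a $W$-move of density at least $\lambda|W|$.

\begin{lemma}\label{lem:good}
Every $\cH'\subseteq\cH$ with at least $4n\eps^{2-k}$ hyperedges contains a good set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:level} for odd $k$ by Lemma~\ref{lem:good}]
Remove good sets $W_1,W_2,\dots$ from $\cH$ until fewer than $4n\eps^{2-k}$ hyperedges remain. At least $128\,kn\eps^{2-k}$ hyperedges have been removed, so the corresponding moves have total density at least $\lambda\cdot128\,kn\eps^{2-k}=32n\eps^2=16\ell$. Now apply Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Suppose that $\cH'$ contains no good set. Let $D=2^J$ be the power of two with $\eps^{2-k}\le D<2\eps^{2-k}$. By averaging, some vertex $u$ lies in at least $2D$ hyperedges of $\cH'$. For a set $W$ of such hyperedges, a \emph{$W$-matching} is an involution $f$ of a subset of $V$ such that, for each $S$ in its domain, $S\oplus f(S)=C\setminus\{u\}$ for some $C\in W$.

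\begin{claim}[Merging]\label{claim:merge}
If $W\subseteq\cH'$ consists of $2^j$ hyperedges through $u$, then there is a $W$-matching of density at least $2^j(\eps^{k-1}-2j\lambda)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:merge}]
For $j=0$ this is Observation~\ref{obs:kikuchi}. For $j\ge1$, split $W$ into equal halves $W',W''$, and let $f,g$ be the matchings given by induction, with domains $A,B$. Consider the map
\[
(f(S),T)\longmapsto(g(S),T),\qquad S\in A\cap B,\ \ T\in V .
\]
It is well defined and injective because $f$ and $g$ are injective. It changes $\sigma$ by $f(S)\oplus g(S)=C'\oplus C''$ for some $C'\in W'$ and $C''\in W''$, since $u$ cancels. So it is a $W$-move of density $|A\cap B|/|V|$. As $W$ is not good, $|A\cap B|<2^j\lambda|V|$. Now keep all of $f$, together with those pairs $\{S,g(S)\}$ of $g$ that avoid $A$. This is a $W$-matching, and its domain has size at least
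\[
|A|+|B|-2|A\cap B|\ \ge\ \Big(2^j\big(\eps^{k-1}-2(j-1)\lambda\big)-2^{j+1}\lambda\Big)|V|\ =\ 2^j(\eps^{k-1}-2j\lambda)|V| .\qedhere
\]
\end{proof}

We have $J\le1+(k-2)\log_2\frac1\eps\le k/\eps$, and so $2J\lambda\le\eps^{k-1}/2$. Take disjoint sets $W',W''\subseteq\cH'$, each consisting of $D$ hyperedges through $u$. The claim gives a $W'$-matching $f$ and a $W''$-matching $g$, each of density at least $D\eps^{k-1}/2$. The map $(S,T)\mapsto(f(S),g(T))$ is injective, and it again changes $\sigma$ by $C'\oplus C''$ for some $C'\in W'$ and $C''\in W''$. It is therefore a $(W'\cup W'')$-move. Since $D\eps^{k-1}\ge\eps$, its density is at least
\[
\Big(\frac{D\eps^{k-1}}{2}\Big)^2\ \ge\ \frac{D\eps^k}{4}\ =\ kD\lambda\ \ge\ \lambda\,|W'\cup W''| .
\]
Thus $W'\cup W''$ is good, a contradiction.
\end{proof}

\end{document}
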